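\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[citecolor=blue,colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\E{\mathbb E}
\def\T{\mathbb T}
\def\eps{\varepsilon}
\def\cC{\mathcal C}
\def\cN{\mathcal N}

\title[NLS with white noise potential: a short proof]
{A short proof of global dynamics for the $2d$ NLS with white noise potential and arbitrary power nonlinearity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Tzvetkov and Visciglia proved that the renormalized smooth approximations of the defocusing NLS on $\T^2$ with a white noise potential converge almost surely, for all times and for every power $p\geq 2$. We give a short and self-contained proof. A space-time inequality of Brezis--Gallou\"et type shows that the $L^p_tL^\infty_x$ norm of the approximations is at most an iterated logarithm of the smoothing parameter. One $L^2$ estimate then yields regularity, convergence and uniqueness. The proof needs no modified energy, no paracontrolled calculus and no Strichartz estimate for a perturbed propagator.
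\end{abstract}

\maketitle

\section{Introduction}

The purpose of this note is to simplify the proof of the main result of Tzvetkov and Visciglia \cite{TV2}. That result concerns the equation
\begin{equation}\label{NLS}
i\partial_t u=\Delta u+\xi u-u|u|^p,\quad u(0,x)=u_0(x),\quad (t,x)\in\R\times\T^2,
\end{equation}
where $\T^2=(\R/2\pi\Z)^2$, $p\geq 2$ is a real number and
$$
\xi(x,\omega)=\sum_{n\in\Z^2\setminus\{0\}}g_n(\omega)e^{in\cdot x}
$$
is the white noise with mean zero. The $g_n$ are standard complex Gaussian variables, independent except for the constraint $g_{-n}=\overline{g_n}$.

The product $\xi u$ is singular, and \eqref{NLS} is understood through smoothing. Fix a real smooth function $\chi$ of integral one, supported in $\{|x|<1/2\}$. For $\eps\in(0,1]$ put $\chi_\eps=\eps^{-2}\chi(\cdot/\eps)$ and
$$
\xi_\eps=\chi_\eps*\xi,\quad Y=\Delta^{-1}\xi,\quad Y_\eps=\Delta^{-1}\xi_\eps,\quad C_\eps=\E\big(|\nabla Y_\eps(x)|^2\big).
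$$
The number $C_\eps$ does not depend on $x$. The approximate problems are
\begin{equation}\label{NLSeps}
i\partial_t u_\eps=\Delta u_\eps+\xi_\eps u_\eps-u_\eps|u_\eps|^p,\quad u_\eps(0)=e^{Y-Y_\eps}u_0 .
\end{equation}

\begin{theorem}[{\cite[Theorem 1.1]{TV2}}]\label{thmu}
Let $p\geq2$ and suppose that $e^Yu_0\in H^2(\T^2)$ almost surely. Then the following holds on an event $\Sigma$ of probability one. Each problem \eqref{NLSeps} has a unique solution in $\cC(\R;H^2(\T^2))$, and there is a function $v\in\bigcap_{\gamma\in[0,2)}\cC(\R;H^\gamma(\T^2))$ such that, for all $T>0$,
\begin{align}
\lim_{\eps\to0}\ \sup_{|t|\leq T}\big\|e^{iC_\eps t}e^{Y_\eps}u_\eps(t)-v(t)\big\|_{H^\gamma(\T^2)}&=0,\quad \gamma\in[0,2),\label{conv1}\\
\lim_{\eps\to0}\ \sup_{|t|\leq T}\big\||u_\eps(t)|-e^{-Y}|v(t)|\big\|_{H^\gamma(\T^2)\cap L^\infty(\T^2)}&=0,\quad \gamma\in[0,1).\label{conv2}
\end{align}
\end{theorem}

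The sign of the phase in \eqref{conv1} corrects a misprint, see Remark~\ref{sign}.

Debussche and Weber \cite{DW} treated the cubic equation, with convergence in probability, by means of a change of unknown used by Hairer and Labb\'e \cite{HL}. Almost sure convergence for $p\in[2,3]$ was obtained in \cite{TV1} with modified energies at the $H^2$ level. The proof for all $p\geq2$ in \cite{TV2} combines these energies with Strichartz estimates for the linear flow containing the smoothed noise. The same combination is used on $\R^2$ in \cite{DLTV} and on large tori in \cite{LT}. A second line of work \cite{GUZ,MZ1,Za,MZ2} relies on the paracontrolled description of the operator $\Delta+\xi$. It reaches the energy space, which we do not consider here. In particular, Zachhuber \cite{Za} deduces global well-posedness for even integers $p$ from Strichartz estimates for that operator.

As in \cite{HL,DW}, we pass to the unknown
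\begin{equation}\label{gauge}
v_\eps=e^{iC_\eps t}e^{Y_\eps}u_\eps .
\end{equation}
Write $W_\eps=|\nabla Y_\eps|^2-C_\eps$. Its limit $W$, constructed in Proposition~\ref{noise}, is the Wick square denoted by ${:}|\nabla Y|^2{:}$ in \cite{TV1,TV2}. With $Y_0=Y$ and $W_0=W$, define for $\eps\in[0,1]$
$$
H_\eps z=\Delta z-2\nabla Y_\eps\cdot\nabla z+W_\eps z,\qquad \cN_\eps(z)=H_\eps z-e^{-pY_\eps}z|z|^p .
$$
For $\eps>0$ the relation $\Delta Y_\eps=\xi_\eps$ gives
\begin{equation}\label{conj}
e^{Y_\eps}(\Delta+\xi_\eps)(e^{-Y_\eps}z)=H_\eps z+C_\eps z .
\end{equation}
Hence \eqref{NLSeps} is equivalent to
\begin{equation}\label{eqv}
i\partial_tv_\eps=\cN_\eps(v_\eps),\quad v_\eps(0)=v_0,
\end{equation}
with $v_0=e^Yu_0$. Theorem~\ref{thmu} will be a consequence of the next statement, which is \cite[Theorem 1.2]{TV2} with a rate of convergence.

\begin{theorem}\label{thmv}
There is an event $\Sigma_0$ of probability one on which the following holds for every $p\geq2$ and every $v_0\in H^2(\T^2)$. For $\eps\in(0,1]$ the problem \eqref{eqv} has a unique solution $v_\eps\in\cC(\R;H^2(\T^2))$. There is $v\in\bigcap_{\gamma\in[0,2)}\cC(\R;H^\gamma(\T^2))$ such that, for all $T>0$ and $\gamma\in[0,2)$,
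\begin{equation}\label{rate}
\sup_{|t|\leq T}\|v_\eps(t)-v(t)\|_{H^\gamma(\T^2)}\leq C\eps^{(2-\gamma)/20},
\end{equation}
with $C$ independent of $\eps$. For each $\gamma\in(1,2)$, $v$ is the only solution in $\cC(\R;H^\gamma(\T^2))$ of
\begin{equation}\label{eqlim}
i\partial_tv=\Delta v-2\nabla Y\cdot\nabla v+Wv-e^{-pY}v|v|^p,\quad v(0)=v_0 .
\end{equation}
\end{theorem}

Here is the argument. Conservation of mass and energy gives, for small $\eps$,
$$
\|v_\eps\|_{L^\infty_tH^1}\leq C,\qquad \|(i\partial_t-\Delta)v_\eps\|_{L^\infty_tL^2}\leq C|\log\eps|^4 .
$$
Proposition~\ref{BG} shows that the $L^p_tL^\infty_x$ norm of any function is bounded by the first of these two norms times a \emph{logarithm} involving the second. Therefore
$$
\int_{-T}^T\|v_\eps\|_{L^\infty}^p\leq C(\log|\log\eps|)^p=o(|\log\eps|).
$$
So, whatever the value of $p$, Gronwall's lemma in $L^2$ costs only a factor $\eps^{-o(1)}$, while the coefficients of the equation converge like a positive power of $\eps$. Comparing $v_\eps$ with its time translates gives an $H^2$ bound. Comparing it with $v_{\eps'}$ gives convergence, and comparing it with a solution of \eqref{eqlim} gives uniqueness. The $H^2$ bound is weaker than the one in \cite{TV2}, but it suffices.

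Several ingredients are borrowed. The energy bound, and the idea of paying for a slowly diverging $H^2$ bound with the rate of convergence of the noise, come from \cite{DW}. Estimates like those of Proposition~\ref{noise} are in \cite{DW,TV1}. Controlling $H^2$ through the time derivative is a device of Kato \cite{Ka}, also used in \cite{DW,GUZ}. Proposition~\ref{BG} is modelled on the Brezis--Gallou\"et inequality \cite{BrG}. Its proof uses frequency dependent time intervals, with all other terms of the equation treated as a source, as in \cite{ST,BGT,KT}; these intervals also appear in \cite{MZ1,TV2}. The contribution of this note is to apply that technique directly to $v_\eps$, at the energy level, so that the divergence of the coefficients enters only under a logarithm. No result of the papers just cited is assumed below.

\begin{remark}\label{sign}
In the arXiv versions of \cite{TV1,TV2} the phase in \eqref{conv1} and \eqref{gauge} is printed as $e^{-iC_\eps t}$. By \eqref{conj}, it is $e^{iC_\eps t}$ that leads to \eqref{eqv}, the equation studied in those papers. The printed sign would give $e^{-2iC_\eps t}v_\eps$, which does not converge unless $v_0=0$. Theorem~\ref{thmv} and \eqref{conv2} are unaffected.
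\end{remark}

\noindent{\bf Notations.} We write $L^q$, $H^s$ for the spaces on $\T^2$, and $L^q_IX$ for $L^q(I;X)$. The bracket $\langle f,g\rangle$ is the $L^2$ product, linear in $f$, extended by duality. We set $\langle n\rangle=(1+|n|^2)^{1/2}$ and
$$
\ell_\eps=3+|\log\eps|,\qquad m_\eps=e^{-2Y_\eps}.
$$
Constants $C$, including those implicit in $\lesssim$, never depend on $\eps$, $N$ or the time interval $I\subset[-T,T]$. They may depend on $\chi$, $p$, $T$, $\|v_0\|_{H^2}$, on the exponents involved and, in pathwise bounds, on $\omega$.

\section{Preliminary facts}

Besides Sobolev embeddings and interpolation, we use two textbook facts. The first is the two-dimensional product law (see \cite[Chapter 2]{BCD})
\begin{equation}\label{prod}
\|fg\|_{H^{a+b-1}}\leq C\|f\|_{H^a}\|g\|_{H^b},\quad a,b\in(0,1).
\end{equation}
The second is that composition with a Lipschitz function preserves bounded sets of $H^a$ for $a\in(0,1)$, as the double integral formula for the norm shows.

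We begin with the only probabilistic step.

\begin{prop}\label{noise}
On an event $\Sigma_0$ of probability one there is a distribution $W$ such that, for all $s\in(0,1)$ and $\eps\in(0,1]$,
\begin{gather}
\|\nabla Y_\eps\|_{L^\infty}^2+\|W_\eps\|_{L^\infty}\leq C\ell_\eps^4,\label{nlog}\\
\|Y_\eps-Y\|_{L^\infty}+\|\nabla Y_\eps-\nabla Y\|_{H^{-s}}+\|W_\eps-W\|_{H^{-s}}\leq C\eps^{s/2}.\label{nrate}
\end{gather}
\end{prop}

\begin{proof}
We estimate derivatives with respect to $\eps$ in expectation, and then integrate. Let $\rho=\hat\chi$, a Schwartz function. Then
$$
Y_\eps=-\sum_{n\neq0}\frac{\rho(\eps n)}{|n|^2}g_ne^{in\cdot x},\qquad C_\eps=\sum_{n\neq0}\frac{|\rho(\eps n)|^2}{|n|^2}\lesssim\ell_\eps .
$$
Almost surely $g_n=O(|n|)$, so $Y_\eps(x)$ is smooth in $(\eps,x)$ for $\eps>0$, and $Y_\eps\to Y$ as distributions. We have
$$
Z_\eps:=\eps\partial_\eps Y_\eps=\sum_{n\neq0}c_ng_ne^{in\cdot x},\qquad |n||c_n|\lesssim b_n:=\eps\langle\eps n\rangle^{-4}.
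$$
Fix a rational $\sigma\in(0,1)$. The numbers $b_n$ satisfy
\begin{equation}\label{bn}
\sum_nb_n^2+\eps\sum_nb_n+\eps^2\sum_n|n|b_n\lesssim1,\qquad \sup_n\sum_k\langle k\rangle^{-2\sigma}b_{k-n}^2\lesssim\eps^{2\sigma}.
\end{equation}
For the last bound, use $b_{k-n}\leq\eps$ when $|k|\leq1/\eps$, and $\sum b_n^2\lesssim1$ for the other terms. In particular $\E\|\nabla Z_\eps\|_{H^{-\sigma}}^2\lesssim\eps^{2\sigma}$.

The expected maximum modulus of $M$ centered Gaussian variables of variance $V$ is $O(\sqrt{V\log 2M})$. Using a grid of mesh $\eps^2$ and the mean value theorem, we deduce for any real series $G=\sum d_ng_ne^{in\cdot x}$ that
$$
\E\|G\|_{L^\infty}\lesssim\ell_\eps^{1/2}\Big(\sum|d_n|^2\Big)^{1/2}+\eps^2\sum|n||d_n| .
$$
By \eqref{bn} this gives $\E\|\nabla Z_\eps\|_{L^\infty}\lesssim\ell_\eps^{1/2}$ and $\E\|Z_\eps\|_{L^\infty}\lesssim\ell_\eps^{1/2}\eps^\sigma$.

Next, $\eps\partial_\eps W_\eps=2\nabla Y_\eps\cdot\nabla Z_\eps-2\E(\nabla Y_\eps\cdot\nabla Z_\eps)$. Its $k$-th Fourier coefficient has the form
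$$
\sum_{n\neq0,k}\lambda_{k,n}\big(g_ng_{k-n}-\E(g_ng_{k-n})\big),\qquad|\lambda_{k,n}|\lesssim\frac{|\rho(\eps n)|}{|n|}\,b_{k-n}.
$$
By Wick's formula the covariance of $g_ng_{k-n}$ and $g_jg_{k-j}$ is $\delta_{j,n}+\delta_{j,k-n}$. The second moment of this coefficient is thus at most $2\sum_n|\lambda_{k,n}|^2$. Summing first in $k$ with \eqref{bn}, we get $\E\|\eps\partial_\eps W_\eps\|_{H^{-\sigma}}^2\lesssim C_\eps\eps^{2\sigma}\lesssim\ell_\eps\eps^{2\sigma}$.

We have shown that $\E X_\eps\lesssim\ell_\eps^{1/2}$, where
$$
X_\eps=\|\nabla Z_\eps\|_{L^\infty}+\eps^{-\sigma}\big(\|Z_\eps\|_{L^\infty}+\|\nabla Z_\eps\|_{H^{-\sigma}}+\|\eps\partial_\eps W_\eps\|_{H^{-\sigma}}\big).
$$
Since $\int_0^1\ell_\eta^{-3/2}\,d\eta/\eta<\infty$, there is an event $\Sigma_0$ of probability one on which
$$
K=\int_0^1X_\eta\,\ell_\eta^{-2}\,\frac{d\eta}\eta<\infty\quad\text{for every rational }\sigma\in(0,1).
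$$
Integration from $\eps$ to $1$ gives $\|\nabla Y_\eps\|_{L^\infty}\leq\|\nabla Y_1\|_{L^\infty}+K\ell_\eps^2$, whence \eqref{nlog}. Integration from $\eps'<\eps$ to $\eps$ gives
$$
\|Y_\eps-Y_{\eps'}\|_{L^\infty}+\|\nabla Y_\eps-\nabla Y_{\eps'}\|_{H^{-\sigma}}+\|W_\eps-W_{\eps'}\|_{H^{-\sigma}}\leq K\sup_{\eta\leq\eps}\eta^\sigma\ell_\eta^2 .
$$
So $W_\eps$ has a limit $W$, and \eqref{nrate} follows on taking $\sigma\in(s/2,s)$ and $\eps'\to0$.
\end{proof}

From now on $\omega\in\Sigma_0$ and $v_0\in H^2$ are fixed. By \eqref{nrate} and the composition rule, for $\lambda\in\R$ and $a\in(0,1)$,
\begin{equation}\label{unif}
\sup_{\eps\in[0,1]}\big(\|e^{\lambda Y_\eps}\|_{L^\infty}+\|e^{\lambda Y_\eps}\|_{H^a}+\|W_\eps\|_{H^{-1/2}}\big)<\infty .
\end{equation}
In particular $C^{-1}\leq m_\eps\leq C$. The next lemma gives a meaning to \eqref{eqlim}.

\begin{lemma}\label{cons}
Let $0<s<\gamma-1<1$. The maps $\cN_\eps$, $\eps\in[0,1]$, are continuous from $H^\gamma$ to $H^{-1}$, and
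$$
\|\cN_\eps(z)-\cN_0(z)\|_{H^{-1}}\leq C\eps^{s/2}\big(\|z\|_{H^\gamma}+\|z\|_{H^1}^{p+1}\big).
$$
\end{lemma}

\begin{proof}
By \eqref{prod}, $\|fg\|_{H^s}\lesssim\|f\|_{H^{\gamma-1}}\|g\|_{H^1}$. By duality,
$$
\|Vf\|_{H^{-1}}\lesssim\|V\|_{H^{-s}}\|f\|_{H^{\gamma-1}}.
$$
Apply this with $f=\nabla z$ and $f=z$, and use \eqref{nrate}. For the nonlinear term, use $\|e^{-pY_\eps}-e^{-pY}\|_{L^\infty}\lesssim\eps^{s/2}$ and $H^1\subset L^{2p+2}$.
\end{proof}

Let $\eps>0$. Since $p\geq2$, the map $u\mapsto\xi_\eps u-u|u|^p$ is Lipschitz on bounded subsets of $H^2$. The contraction principle applied to \eqref{NLSeps} gives a unique maximal solution $v_\eps$ of \eqref{eqv}, continuous in $H^2$ and $\cC^1$ in $L^2$. It is global if its $H^2$ norm stays bounded on bounded time intervals. Until the end of Section~\ref{sec3}, $I\subset[-T,T]$ denotes a compact interval that contains $0$ and lies in the open interval of existence. We shall use the identity
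\begin{equation}\label{sym}
m_\eps H_\eps z=\operatorname{div}(m_\eps\nabla z)+m_\eps W_\eps z,
\end{equation}
which shows that $H_\eps$ is symmetric for the weight $m_\eps$.

\begin{prop}\label{energy}
We have $\|v_\eps\|_{L^\infty_IH^1}\leq C$ and $\|(i\partial_t-\Delta)v_\eps\|_{L^\infty_IL^2}\leq C\ell_\eps^4$.
\end{prop}

\begin{proof}
Pair \eqref{eqv} with $m_\eps v_\eps$ and with $m_\eps\partial_tv_\eps$. By \eqref{sym}, the mass $\int_{\T^2}m_\eps|v_\eps|^2$ and the energy
$$
\int_{\T^2}m_\eps\Big(|\nabla v_\eps|^2-W_\eps|v_\eps|^2+\frac2{p+2}e^{-pY_\eps}|v_\eps|^{p+2}\Big)
$$
are conserved. By \eqref{unif}, two applications of \eqref{prod} and interpolation,
$$
\Big|\int_{\T^2}m_\eps W_\eps|z|^2\Big|\lesssim\|m_\eps|z|^2\|_{H^{1/2}}\lesssim\|m_\eps\|_{H^{5/6}}\|z\|_{H^{5/6}}^2\lesssim\|z\|_{L^2}^{1/3}\|z\|_{H^1}^{5/3}.
$$
Hence the initial energy is bounded uniformly in $\eps$, and $\|v_\eps\|_{H^1}^2\lesssim1+\|v_\eps\|_{H^1}^{5/3}$. This proves the first bound. The second follows from it, from \eqref{nlog} and from $H^1\subset L^{2p+2}$, because
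\[
(i\partial_t-\Delta)v_\eps=-2\nabla Y_\eps\cdot\nabla v_\eps+W_\eps v_\eps-e^{-pY_\eps}v_\eps|v_\eps|^p.\qedhere
\]
\end{proof}

The following comparison estimate will be used three times.

\begin{lemma}\label{stab}
Let $z\in\cC(I;H^\gamma)\cap\cC^1(I;H^{-1})$ with $\gamma>1$. Put $R=i\partial_tz-\cN_\eps(z)$ and $d=z-v_\eps$. Then
\begin{multline*}
\|d\|_{L^\infty_IL^2}^2\leq C\exp\Big(C\int_I\big(\|z\|_{L^\infty}^p+\|v_\eps\|_{L^\infty}^p\big)\Big)\\
\times\Big(\|d(0)\|_{L^2}^2+\ell_\eps^2\|R\|_{L^\infty_IH^{-1}}\|d\|_{L^\infty_IH^1}\Big).
\end{multline*}
\end{lemma}

\begin{proof}
The function $y=\int_{\T^2}m_\eps|d|^2$ is $\cC^1$, with $y'=2\operatorname{Im}\langle i\partial_td,m_\eps d\rangle$, and
$$
i\partial_td=H_\eps d-e^{-pY_\eps}\big(z|z|^p-v_\eps|v_\eps|^p\big)+R .
$$
By \eqref{sym}, $\langle H_\eps d,m_\eps d\rangle$ is real. By \eqref{nlog}, $\|m_\eps d\|_{H^1}\lesssim\ell_\eps^2\|d\|_{H^1}$. Therefore
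$$
|y'|\lesssim\big(\|z\|_{L^\infty}^p+\|v_\eps\|_{L^\infty}^p\big)y+\ell_\eps^2\|R\|_{H^{-1}}\|d\|_{H^1},
$$
and Gronwall's lemma applies in both time directions.
\end{proof}

\section{A priori bounds of $v_\varepsilon$}\label{sec3}

Dispersion enters only through the following bound for the free flow. It is a special case of the short time estimates of \cite{BGT}. We include a proof by counting, in the manner of \cite{Bo}.

\begin{lemma}\label{free}
Let $N\geq1$, let $f=\sum_{|n|\leq2N}f_ne^{in\cdot x}$, and let $J$ be an interval of length at most $1/N$. Then
$$
\|e^{-it\Delta}f\|_{L^4_JL^\infty}\leq CN^{1/2}\|f\|_{L^2}.
$$
\end{lemma}

\begin{proof}
We may assume $J=[0,1/N]$. The function $\psi(t)=(2\sin(t/2)/t)^2$ is nonnegative and at least $1/2$ on $[0,1]$. Its Fourier transform is bounded and supported in $[-1,1]$. Expanding the fourth power, we get
$$
\int_J\int_{\T^2}|e^{-it\Delta}f|^4\leq2\int_\R\psi(Nt)\int_{\T^2}|e^{-it\Delta}f|^4\lesssim\frac1N\sum|f_{n_1}f_{n_2}f_{n_3}f_{n_4}|,
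$$
where the sum runs over $|n_j|\leq2N$ with
$$
n_1+n_2=n_3+n_4,\qquad\big||n_1|^2+|n_2|^2-|n_3|^2-|n_4|^2\big|\leq N .
$$
By symmetry and the inequality $2ab\leq a^2+b^2$, we may replace the summand by $|f_{n_1}f_{n_2}|^2$.

Fix $n_1,n_2$ and put $c=(n_1+n_2)/2$, $r=|n_1-c|$. Then $n_3$ determines $n_4$ and satisfies $\big||n_3-c|^2-r^2\big|\leq N/2$. Since $|n_3-c|\leq4N$, the unit squares centered at these points $n_3$ lie in the set $\{x\in\R^2:\big||x-c|^2-r^2\big|\leq CN\}$, whose area is at most $2\pi CN$. So there are $O(N)$ choices of $n_3$, and $\|e^{-it\Delta}f\|_{L^4_JL^4}\lesssim\|f\|_{L^2}$.

Finally, a function $g$ with frequencies in $\{|n|\leq 2N\}$ satisfies $\|g\|_{L^\infty}^2\lesssim N\|g^2\|_{L^2}$, by the Cauchy--Schwarz inequality for the Fourier series of $g^2$. That is, $\|g\|_{L^\infty}\lesssim N^{1/2}\|g\|_{L^4}$.
\end{proof}

We come to the main estimate. It does not involve the noise, and no $H^2$ norm appears in it.

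\begin{prop}\label{BG}
Let $1\leq q<\infty$, $A>0$ and $B\geq2$. If $z\in\cC(I;H^2)\cap\cC^1(I;L^2)$ satisfies
$$
\|z\|_{L^\infty_IH^1}\leq A,\qquad\|(i\partial_t-\Delta)z\|_{L^\infty_IL^2}\leq AB,
$$
then $\|z\|_{L^q_IL^\infty}\leq CA\log B$, where $C$ depends only on $q$ and $T$.
\end{prop}

\begin{proof}
By homogeneity and H\"older's inequality we may take $A=1$ and $q\geq4$. Put $F=(i\partial_t-\Delta)z$. For $N=1,2,4,\dots$ let $z_N$ and $F_N$ be the parts of the Fourier series of $z$ and $F$ with $N\leq\langle n\rangle<2N$. Then $\|z_N(t)\|_{L^2}\lesssim N^{-1}$, and so $\|z_N(t)\|_{L^\infty}\lesssim1$.

Cut $I$ into at most $(2T+1)N$ intervals of length at most $1/N$. On such an interval $J=[a,b]$ we have
$$
z_N(t)=e^{-i(t-a)\Delta}z_N(a)-i\int_a^te^{-i(t-\tau)\Delta}F_N(\tau)\,d\tau .
$$
Lemma~\ref{free} and Minkowski's inequality yield
$$
\|z_N\|_{L^4_JL^\infty}\lesssim N^{1/2}\big(\|z_N(a)\|_{L^2}+\|F\|_{L^1_JL^2}\big)\lesssim BN^{-1/2}.
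$$
Adding fourth powers, we find $\int_I\|z_N\|_{L^\infty}^4\lesssim B^4/N$. Together with $\|z_N(t)\|_{L^\infty}\lesssim1$, this gives
$$
\|z_N\|_{L^q_IL^\infty}\lesssim\min\big(1,B^4/N\big)^{1/q}.
$$
Now sum over $N$. There are $O(\log B)$ terms with $N\leq B^4$, and the others are bounded by a geometric series with sum $O(1)$.
\end{proof}

\begin{prop}\label{H2}
The solution $v_\eps$ is global. For all $T,M,\delta>0$ there is a constant $C$, independent of $\eps$, such that
\begin{gather}
\exp\Big(M\int_{-T}^T\|v_\eps\|_{L^\infty}^p\Big)\leq C\eps^{-\delta},\label{expb}\\
\sup_{|t|\leq T}\|v_\eps(t)\|_{H^2}\leq C\eps^{-\delta}.\label{H2b}
\end{gather}
\end{prop}

\begin{proof}
By Proposition~\ref{energy}, we can apply Proposition~\ref{BG} with $q=p$, $A=C$ and $B=\ell_\eps^4$. We obtain
$$
\int_I\|v_\eps\|_{L^\infty}^p\leq C(\log\ell_\eps)^p .
$$
Since $(\log\ell_\eps)^p=o(|\log\eps|)$ as $\eps\to0$, this proves \eqref{expb} with $I$ in place of $[-T,T]$.

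Apply Lemma~\ref{stab} to $z(t)=v_\eps(t+h)$ with $h$ small, so that $R=0$. Dividing by $h^2$ and letting $h\to0$, we get
$$
\|\partial_tv_\eps\|_{L^\infty_IL^2}\leq C\exp\Big(C\int_I\|v_\eps\|_{L^\infty}^p\Big)\|\partial_tv_\eps(0)\|_{L^2}\leq C\eps^{-\delta/2}\|\partial_tv_\eps(0)\|_{L^2}.
$$
By Proposition~\ref{energy}, the norms $\|\partial_tv_\eps(t)\|_{L^2}$ and $\|\Delta v_\eps(t)\|_{L^2}$ differ by at most $C\ell_\eps^4$ for every $t\in I$, including $t=0$. Hence
$$
\|v_\eps\|_{L^\infty_IH^2}\leq C\eps^{-\delta/2}\ell_\eps^4\leq C\eps^{-\delta}.
$$
The constant does not depend on $I\subset[-T,T]$. So $v_\eps$ is global, and we may take $I=[-T,T]$.
\end{proof}

\section{Proof of Theorems \ref{thmv} and \ref{thmu}}

In this section $I=[-T,T]$, and $\delta>0$ is arbitrarily small and may change from line to line.

\begin{proof}[Proof of Theorem~\ref{thmv}]
Global existence and uniqueness of $v_\eps$ have been proved.

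\smallskip
\noindent\emph{First step: convergence.} Let $\eps/2\leq\eps'\leq\eps$. We apply Lemma~\ref{stab} to $z=v_{\eps'}$, so that $d(0)=0$ and $R=\cN_{\eps'}(z)-\cN_\eps(z)$. Lemma~\ref{cons} with $s=1/2$ and $\gamma=7/4$, together with \eqref{H2b}, gives $\|R\|_{L^\infty_IH^{-1}}\lesssim\eps^{1/4-\delta}$. By \eqref{expb} and Proposition~\ref{energy},
$$
\|v_\eps-v_{\eps'}\|_{L^\infty_IL^2}\lesssim\eps^{1/8-\delta}.
$$
Interpolating with \eqref{H2b} and choosing $\delta$ small, we get for each $\gamma\in[0,2)$
$$
\|v_\eps-v_{\eps'}\|_{L^\infty_IH^\gamma}\lesssim\eps^{(2-\gamma)/16-\delta}\leq\eps^{(2-\gamma)/20}.
$$
Summing along $\eps,\eps/2,\eps/4,\dots$ extends this bound to all $\eps'\in(0,\eps]$. Thus the whole family $(v_\eps)$ is Cauchy in $\cC(I;H^\gamma)$ as $\eps\to0$, for all $T$ and all $\gamma<2$. Its limit $v$ satisfies \eqref{rate}. By Lemma~\ref{cons}, $\cN_\eps(v_\eps)\to\cN_0(v)$ in $\cC(I;H^{-1})$, so $v$ solves \eqref{eqlim}.

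\smallskip
\noindent\emph{Second step: uniqueness.} Let $\gamma\in(1,2)$ and let $z\in\cC(\R;H^\gamma)$ solve \eqref{eqlim} in the sense of distributions. Fix $s\in(0,\gamma-1)$. By Lemma~\ref{cons}, $z\in\cC^1(I;H^{-1})$, and $R=\cN_0(z)-\cN_\eps(z)$ is $O(\eps^{s/2})$ in $L^\infty_IH^{-1}$. Moreover $z$ is bounded on $I\times\T^2$. Lemma~\ref{stab}, \eqref{expb} and Proposition~\ref{energy} give
$$
\|z-v_\eps\|_{L^\infty_IL^2}^2\lesssim\eps^{s/2-\delta},
$$
with a constant that depends on $z$. Letting $\eps\to0$, we conclude that $z=v$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmu}]
Take $\Sigma=\Sigma_0\cap\{e^Yu_0\in H^2\}$ and $v_0=e^Yu_0$. In view of \eqref{gauge}, Theorem~\ref{thmv} gives every assertion except \eqref{conv2}.

We have $|u_\eps|=e^{-Y_\eps}|v_\eps|$. By \eqref{nrate}, \eqref{rate} and the embedding $H^{3/2}\subset L^\infty$, this function converges to $e^{-Y}|v|$ uniformly on $I\times\T^2$, hence also in $L^\infty_IL^2$. Given $\gamma\in[0,1)$, choose $a<1$ with $2a-1>\gamma$. The functions $|v_\eps|$ and $|v|$ are bounded in $L^\infty_IH^a$, uniformly in $\eps$, by \eqref{rate} and the composition rule. By \eqref{prod} and \eqref{unif}, $|u_\eps|-e^{-Y}|v|$ is then bounded in $L^\infty_IH^{2a-1}$. Interpolation between $L^2$ and $H^{2a-1}$ completes the proof of \eqref{conv2}.
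\end{proof}

\end{document}
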